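\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\X}{\mathbf X}
\newcommand{\V}{\mathbf V}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sc}{\mathbf S}
\newcommand{\I}{\mathcal I}
\newcommand{\PK}{\mathcal P_K}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Nor}{N_{\mathrm{or}}}

\title{Minimal sample sizes for causal mediation analysis with a binary mediator in randomized trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui, Yang and Yang (2026) give sample size formulas for the natural indirect effect (NIE) and natural direct effect (NDE) with a binary mediator. Their formulas describe one weighting estimator and take the mediator probabilities as known. We remove both restrictions and find the smallest sample size at which any level-$\alpha$ test reaches a target power, with the exact leading constant as the effect tends to zero. The mediator follows a probit regression whose unknown coefficients may differ between arms, and no model is imposed on the covariates or the outcome. The result is uniform in the strengths of the treatment--mediator and mediator--outcome links. For a constant probit shift and a mediator effect of constant sign, the minimum for the NIE depends on only two numbers, whose least favorable values follow from the design inputs of Cui et al. A joint test then has an explicit sample size formula that is asymptotically within 9.6\% of the minimum at level 0.05 and power 0.80. In contrast, the known-probability formula can be too small by an unbounded factor, and the Wald test that treats fitted weights as known can have limiting type I error $1/2$.
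\end{abstract}

\noindent\textbf{Keywords:} Causal mediation analysis; Composite null hypothesis; Power envelope; Sample size calculation; Semiparametric efficiency.

\section{Introduction}

An investigator who plans to test a mediation effect needs to know how many participants are enough, and whether a better analysis could manage with fewer. For a binary mediator, Cui, Yang and Yang (2026) address the first question for the ratio-of-mediator-probability weighting (RMPW) estimator of Hong, Deutsch and Hill (2015). They decompose its variance with the weights fixed at their true values, express the components through a few interpretable inputs, and insert the result into a Wald formula.

In a trial, the weights must be estimated. Bein et al.\ (2018) give the two-step variance of the RMPW estimator, and Tchetgen Tchetgen and Shpitser (2012) give efficient influence functions for natural effects. A variance alone does not determine the sample size for the natural indirect effect (NIE), because the null hypothesis is singular where both links of the pathway vanish. Bei and Navjeevan (2026) show that regular estimation is impossible near such points.

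The singularity has been studied mainly for a product of two regression coefficients. Vittinghoff and Neilands (2015) calculate sample sizes for testing both coefficients, using regression models for the mediator and outcome and treating the two statistics as independent. The joint test is not optimal. More powerful tests are given by Berger (1989), Miles and Chambaz (2021), and van Garderen and van Giersbergen (2021), and the last of these papers also computes Gaussian power envelopes numerically. These results do not give the number of participants that is necessary and sufficient when the outcome is not modeled.

We determine that number, to first order, for both the NIE and the natural direct effect (NDE). The starting point is that a probit mediator model makes the NIE an inner product of two regular parameters, whatever the outcome distribution. Theorem~\ref{thm:main} gives a lower bound over all tests and attains it with estimated weights. Theorem~\ref{thm:design} turns this into a design formula. The formula shows that the variance of the mediator weights has two opposing roles: it adds noise to the assessment of the mediator--outcome link, and it is the signal for the treatment--mediator link. A calculation with known weights accounts only for the first role.

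Section~\ref{sec:setup} defines the model and the minimal sample size, and Section~\ref{sec:main} gives the general result. Section~\ref{sec:design} develops the design-stage calculation, Section~\ref{sec:num} illustrates it, and Section~\ref{sec:conc} concludes. Proofs are in the Supplementary Material.

\section{Causal mediation estimands and the minimal sample size}
\label{sec:setup}

A trial yields $N$ independent copies of $O=(\X,A,M,Y)$. The covariate vector $\X\in\mathbb R^p$ has first coordinate 1. The binary treatment $A$ is independent of $\X$, with known $\pi_j=P(A=j)\in(0,1)$. The mediator $M$ is binary and the outcome $Y$ is real. Write
\[
g_j(m\mid\X)=P(M=m\mid A=j,\X),\qquad p_j(\X)=g_j(1\mid \X),
\]
and let $\mu_j(m,\X)$ and $\sigma_j^2(m,\X)$ be the mean and variance of $Y$ given $A=j$, $M=m$ and $\X$. Put $\Gamma_j(\X)=\mu_j(1,\X)-\mu_j(0,\X)$.

Under sequential ignorability (Imai, Keele and Yamamoto, 2010), $E\{Y(j,M(a))\}$ equals $\theta(j,a)=E\sum_m g_a(m\mid\X)\mu_j(m,\X)$. Fix $a\in\{0,1\}$. The NIE and NDE are
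\[
\delta=\theta(a,1)-\theta(a,0),\qquad \zeta=\theta(1,a)-\theta(0,a).
\]

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and let $\V$ consist of the first $k$ coordinates of $\X$, where $1\le k\le p$. The mediator model is
\begin{equation}
p_j(\X)=\Phi(W+j\V^\top\Delta),\qquad W=\X^\top\beta_M,
\label{eq:probit}
\end{equation}
with $\vartheta=(\beta_M,\Delta)$ unknown. The case $k=1$ is the constant-shift probit regression used by Cui et al. The case $k=p$ has separate coefficients in the two arms. If in addition $\X$ encodes $p$ strata, \eqref{eq:probit} requires only positivity.

\begin{assumption}[Moments and nondegeneracy]\label{ass}
Model \eqref{eq:probit} holds and, for a constant $K$:
(i) $\|\vartheta\|\le K$, $\|\V\|\le K$, $E\exp(\|\X\|/K)\le K$ and $E(\X\X^\top)\succeq K^{-1}I$;
(ii) for all $j,m$, $E\{E(Y^6\mid A=j,M=m,\X)\}\le K$ and $E\{\sigma_j^2(m,\X)\V\V^\top\}\succeq K^{-1}I$, where the outer expectations are over the marginal law of $\X$.
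\end{assumption}

Let $\PK$ be the set of laws satisfying Assumption~\ref{ass}. All results remain true if these classes are restricted to binary outcomes.

\textit{The minimal sample size.} Fix $0<\alpha<1-\beta<1$ and put $z_q=\Phi^{-1}(q)$, $z=z_{1-\alpha}$ and $z_*=z_{1-\alpha}+z_{1-\beta}$. Let $\tau$ denote $\delta$ or $\zeta$. A possibly randomized test has level $\alpha$ if its rejection probability is at most $\alpha$ under every law in $\mathcal P_{2K}$ with $\tau=0$. For $P\in\PK$ with $\tau>0$, define
\[
N^*(P)=\min\{N:\text{some level-$\alpha$ test based on $N$ observations has power}\ge1-\beta\text{ at }P\}.
\]
Using $2K$ keeps $P$ away from the boundary of the model. Unless a law is said to be fixed, limits are taken along arbitrary sequences in $\PK$, so they hold uniformly over that class.

\textit{The oracle calculation.} Let $R_{j,j'}=g_{j'}(M\mid\X)/g_j(M\mid\X)$ and $d_{j,j'}=E(R_{j,j'}^2\mid A=j)$. For the NIE, Cui et al.\ obtain
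\begin{equation}
\Nor=\left\lceil\frac{z_*^2V_\delta}{\delta^2}\right\rceil,\qquad
V_\delta=\frac1{\pi_a}E\Big(\big[R_{a,1}\{Y-\theta(a,1)\}-R_{a,0}\{Y-\theta(a,0)\}\big]^2\,\Big|\,A=a\Big),
\label{eq:oracle}
\end{equation}
where $V_\delta$ is the asymptotic variance of the normalized RMPW estimator with known weights.

\section{Variance decomposition and optimal sample size}
\label{sec:main}

\textit{Factorization of the NIE.} For a binary mediator, $\delta=E\{(p_1-p_0)\Gamma_a\}$; see, for example, Ding (2023, Corollary 27.2). Under \eqref{eq:probit}, $p_1-p_0=\omega\V^\top\Delta$ with $\omega=\int_0^1\phi(W+t\V^\top\Delta)\,dt>0$. Hence
\begin{equation}
\delta=\Delta^\top G,\qquad G=E(\omega\,\Gamma_a\V).
\label{eq:factor}
\end{equation}
Write $\eta=(\Delta,G)\in\mathbb R^{2k}$ and let $Q$ be the quadratic form $Q(\eta)=\Delta^\top G$.

\textit{Variance components.} Both $G$ and $\zeta$ have the form $\Psi=E\sum_{j,m}c_{jm}(\X;\vartheta)\mu_j(m,\X)$, where
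\[
c_{jm}=\mathbb I(j=a)(2m-1)\omega\V\quad\text{for }G,\qquad
c_{jm}=(2j-1)g_a(m\mid\X)\quad\text{for }\zeta.
\]
Put $\Z=(\X,A\V)$ and $\lambda=\phi^2/\{\Phi(1-\Phi)\}$. Let $\Sc$ be the probit score and $\I=E\{\lambda(\Z^\top\vartheta)\Z\Z^\top\}$ its variance. Define the weight $H=c_{AM}/\{\pi_Ag_A(M\mid\X)\}$ and the Jacobian $\dot\Psi=E\sum_{j,m}\mu_j(m,\X)\,\partial_\vartheta c_{jm}$, and set
\begin{equation}
\psi_\Psi=\underbrace{H\{Y-\mu_A(M,\X)\}}_{\psi^Y}
+\underbrace{\textstyle\sum_{j,m}c_{jm}\mu_j(m,\X)-\Psi}_{\psi^X}
+\dot\Psi\I^{-1}\Sc .
\label{eq:eif}
\end{equation}
The three terms are uncorrelated. They come from outcome noise, covariate sampling and estimation of the mediator model. Let $\psi_\Delta$ be the last $k$ entries of $\I^{-1}\Sc$, and define
\[
\Sigma=\Var\{(\psi_\Delta,\psi_G)\},\qquad V_\zeta^*=\Var(\psi_\zeta).
\]

\textit{Estimation.} We use augmented weighting, in the manner of Tchetgen Tchetgen and Shpitser (2012). A \emph{working regression} is any fixed function $\tilde\mu_j(m,\mathbf x)$, possibly depending on $N$, that is bounded in absolute value by $\log N$. Call it \emph{consistent} if $E|\tilde\mu_j(m,\X)-\mu_j(m,\X)|^4\to0$ for all $j,m$. With $\hat\vartheta$ the probit maximum likelihood estimator, set
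\[
U(O;\vartheta)=\sum_{j,m}c_{jm}\tilde\mu_j(m,\X)+H\{Y-\tilde\mu_A(M,\X)\},\qquad
\hat\Psi=\frac1N\sum_{i=1}^NU(O_i;\hat\vartheta).
\]
Let $\tilde\psi_\Psi=U-\Psi+D\I^{-1}\Sc$, where $D=E\,\partial_\vartheta U$, and let $\tilde\Sigma=\Var\{(\psi_\Delta,\tilde\psi_G)\}$. The sandwich estimator $\hat\Sigma$ replaces $\vartheta$ by $\hat\vartheta$ and all expectations by sample means.

\begin{proposition}[Estimated mediator probabilities]\label{prop:est}
On $\PK$, the eigenvalues of $\Sigma$ are bounded away from zero and infinity. For any sequence of working regressions, the diagonal entries of $\tilde\Sigma$ are bounded away from zero and, as $N\to\infty$,
\[
\tilde\Sigma^{-1/2}\sqrt N(\hat\eta-\eta)\stackrel d\to\mathcal N(0,I),\qquad \hat\Sigma-\tilde\Sigma\stackrel p\to0 .
\]
If the working regression is consistent, then $\tilde\Sigma-\Sigma\to0$. The same statements hold for $\hat\zeta$, with $V_\zeta^*$ in place of $\Sigma$.
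\end{proposition}

Thus valid inference does not require a correct outcome model. Because the result is uniform in $\tilde\mu$, conditioning extends it to a regression fitted on $o(N)$ held-out participants and truncated at $\pm\log N$.

\textit{The Gaussian problem.} Suppose that one observes $T\sim\mathcal N(u,\Sigma)$, with density $f_u$ and known positive definite $\Sigma$. Let $\Pi(h,\Sigma)$ be the largest power at $u=h$ among level-$\alpha$ tests of $Q(u)=0$. For a finite nonnegative measure $\Lambda$ on $\{Q=0\}$, write $|\Lambda|$ for its mass and $f_\Lambda=\int f_u\,d\Lambda(u)$. Define the Wald ratio
\[
\nu(u,\Sigma)=Q(u)/s(u,\Sigma),\qquad s^2(u,\Sigma)=\nabla Q(u)^\top\Sigma\,\nabla Q(u).
\]

\begin{proposition}[Power envelope]\label{prop:env}
Let $Q(h)>0$.
\begin{enumerate}
\item[(i)] The envelope is
\begin{equation}
\Pi(h,\Sigma)=\min_\Lambda\Big\{\alpha|\Lambda|+\int(f_h-f_\Lambda)_+\Big\}.
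\label{eq:dual}
\end{equation}
For a minimizer $\Lambda$, the region $\mathcal C=\{f_\Lambda<f_h\}$ gives the almost everywhere unique most powerful test. This region is convex, and its probability is at most $\alpha$ whenever $Q(u)\le0$.
\item[(ii)] The function $\Pi$ is continuous everywhere, and $c\mapsto\Pi(ch,\Sigma)$ increases strictly from $\alpha$ to $1$ on $(0,\infty)$.
\item[(iii)] If $\|h_N\|\to\infty$, $\Sigma_N$ has a positive definite limit and $\nu(h_N,\Sigma_N)\to\nu_0\in[0,\infty]$, then $\Pi(h_N,\Sigma_N)\to\Phi(\nu_0-z)$.
\end{enumerate}
\end{proposition}

Equation \eqref{eq:dual} is the classical duality with least favorable distributions (Krafft and Witting, 1967). Elliott, M\"uller and Watson (2015) develop numerical methods for such problems. Convexity of $\mathcal C$ is the property that lets us carry the optimal test back to the trial with uniform control of its level.

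\begin{theorem}[Minimal sample size]\label{thm:main}
The following hold uniformly over $P\in\PK$.
\begin{enumerate}
\item[(i)] For the NIE, $N^*(P)/n^*\to1$ as $\delta\downarrow0$, where $n^*$ is the unique solution of
\begin{equation}
\Pi(\sqrt{n^*}\,\eta,\Sigma)=1-\beta .
\label{eq:nstar}
\end{equation}
If also $\delta/\|\eta\|^2\to0$, then $n^*\sim z_*^2s^2(\eta,\Sigma)/\delta^2$.
\item[(ii)] For the NDE, $N^*(P)\sim z_*^2V_\zeta^*/\zeta^2$ as $\zeta\downarrow0$.
\end{enumerate}
Both conclusions are unchanged if the null hypothesis $\tau=0$ is enlarged to $\tau\le0$.
\end{theorem}

Part (i) allows the NIE to be small because either link is weak, because both are weak, or because effects cancel across covariate values. The next result shows that the restriction on the mediator model cannot simply be dropped. Its proof hides a confounder in a continuous covariate, an idea used by Shah and Peters (2020) for conditional independence testing.

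\begin{proposition}\label{prop:imp}
Let $k=1$ and $P\in\PK$, and suppose that one covariate has a continuous distribution. Suppose that a test of $\delta=0$ has level $\alpha$ over all laws with $p_j(\X)=\Phi\{f_M(\X)+j\Delta\}$, where $f_M$ and $\Delta$ are unrestricted. Then its power at $P$ is at most $\alpha$, for every $N$.
\end{proposition}

\section{Design-stage calculation}
\label{sec:design}

In this section $k=1$. Write $d=d_{a,1-a}$, so that $d-1$ is the variance of the mediator weight in arm $a$, and define
\begin{equation}
J_M=\pi_0\pi_1(d-1),\qquad J_Y=\frac{\pi_a\delta^2}{\Omega},\qquad
\Omega=E\{(R_{a,1-a}-1)^2\sigma_a^2(M,\X)\mid A=a\}.
\label{eq:J}
\end{equation}
The numbers $J_M$ and $J_Y$ measure the information per participant about the two links. Let $n^\circ$ solve $\Pi\{(\sqrt{nJ_M},\sqrt{nJ_Y}),I\}=1-\beta$, and let $n_\alpha$ solve
\begin{equation}
\Phi\big(\sqrt{nJ_M}-z_{1-\alpha}\big)\,\Phi\big(\sqrt{nJ_Y}-z_{1-\alpha}\big)=1-\beta .
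\label{eq:joint}
\end{equation}
The \emph{joint test} rejects when both $\sqrt N\hat\Delta/\hat\Sigma_{11}^{1/2}$ and $\sqrt N\hat G/\hat\Sigma_{22}^{1/2}$ exceed $z$.

\begin{theorem}[Design formula for the NIE]\label{thm:design}
For any working regression, the joint test has asymptotic level at most $\alpha$, uniformly over the laws in $\mathcal P_{2K}$ with $\delta\le0$. Uniformly over $P\in\PK$ with $\Delta>0$ and $\Gamma_a\ge0$, as $\delta\downarrow0$:
\begin{enumerate}
\item[(i)] $N^*(P)/n^\circ\to1$;
\item[(ii)] with a consistent working regression, the power of the joint test at $N=\lceil n_\alpha\rceil$ tends to $1-\beta$.
\end{enumerate}
Moreover, for all $J_M,J_Y>0$:
\begin{enumerate}
\item[(iii)] $z_*^2/\min(J_M,J_Y)\le n^\circ\le n_\alpha$. If $\beta\le1/2$ and $\alpha\le\beta(1-\beta)^{3/2}$, then, with $\alpha'=\alpha/(1-\beta)$,
\begin{equation}
n_{\alpha'}\le n^\circ,\qquad
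\frac{n_\alpha}{n^\circ}\le\left(\frac{z_{1-\alpha}+z_{1-\beta}}{z_{1-\alpha'}+z_{1-\beta}}\right)^2 .
\label{eq:sandwich}
\end{equation}
\end{enumerate}
\end{theorem}

The sign conditions concern only the design alternative. If both links are expected to be negative, recode $M$ as $1-M$. The bound in \eqref{eq:sandwich} is below $1.096$ for $(\alpha,\beta)=(0.05,0.2)$, below $1.037$ for $(0.05,0.1)$, and below $1.029$ for $(0.025,0.1)$.

Multiplying two powers as in \eqref{eq:joint} is the approach of Vittinghoff and Neilands (2015). Theorem~\ref{thm:design} identifies the two factors without an outcome model, justifies their multiplication, and bounds what any other test could save.

\textit{Evaluation of $J_M$.} The theorem does not require a normal index $W$. For planning, one can adopt the calibration of Cui et al., whose mediator inputs are the prevalences $q_j=Ep_j(\X)$ and the latent explained variation $R_M^2$:
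\[
W\sim\mathcal N\left(\frac{\Phi^{-1}(q_0)}{\sqrt{1-R_M^2}},\frac{R_M^2}{1-R_M^2}\right),\qquad
\Delta=\frac{\Phi^{-1}(q_1)-\Phi^{-1}(q_0)}{\sqrt{1-R_M^2}} .
\]
Then $d-1=E[(p_1-p_0)^2/\{p_a(1-p_a)\}]$ is a one-dimensional integral.

\textit{Evaluation of $J_Y$.} The ratio $R_{a,1-a}$ is a function of $(M,W)$, so the law of total variance gives
\begin{equation}
\Omega\le\Omega^W=E\{(R_{a,1-a}-1)^2\Var(Y\mid A=a,M,W)\mid A=a\}.
\label{eq:OmegaW}
\end{equation}
Equality holds when $\mu_a$ depends on $\X$ only through $W$. Since $n_\alpha$ increases with $\Omega$, using $\Omega^W$ gives the least favorable calculation compatible with the law of $(W,A,M,Y)$.

\textit{Evaluation of $V_\zeta^*$.} By \eqref{eq:eif},
\begin{equation}
V_\zeta^*=\sum_{j}\frac{E\{R_{j,a}^2\sigma_j^2(M,\X)\mid A=j\}}{\pi_j}
+\Var\Big\{\sum_mg_a(m\mid\X)(\mu_1-\mu_0)(m,\X)\Big\}+\dot\zeta\I^{-1}\dot\zeta^\top,
\label{eq:nde}
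\end{equation}
where $\dot\zeta=E\{(\Gamma_1-\Gamma_0)\partial_\vartheta p_a\}$. Suppose that the covariates are Gaussian and $\Gamma_1-\Gamma_0$ depends only on $W$. A linear change of variables replaces $\X$ by $(1,W)$ and centered coordinates independent of $W$. The latter form a separate block of $\I$, on which $\dot\zeta$ vanishes. The last term of \eqref{eq:nde} can therefore be computed with regressors $(1,W,A)$, omitting $W$ if it is constant.

\subsection{Continuous outcome}

The working model of Cui et al.\ has $\mu_j(m,\X)=\text{constant}+b_jW+r_j(\X)+\gamma_jm$. The remainder $r_j$ is centered and independent of $W$, and $\Var(Y\mid A=j,M,W)=\sigma_{v,j}^2$ is constant. Thus $\Gamma_a=\gamma_a=\delta/(q_1-q_0)$, and \eqref{eq:joint} is used with
\begin{equation}
J_M=\pi_0\pi_1(d-1),\qquad J_Y=\frac{\pi_a\delta^2}{(d-1)\sigma_{v,a}^2}.
\label{eq:Jcont}
\end{equation}
In terms of the arm-$a$ outcome variance $S_a^2$ and outcome--index correlation $\kappa_a$, their residual variance can be written as
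\[
\sigma_{v,a}^2=S_a^2(1-\kappa_a^2)-\gamma_a^2\big[q_a(1-q_a)-R_M^2\,\phi^2\{\Phi^{-1}(q_a)\}\big],
\]
with $\kappa_a=0$ if $R_M^2=0$. No further input is needed.

For the NDE with Gaussian covariates, \eqref{eq:nde} gives
\[
V_\zeta^*\le\sum_j\frac{d_{j,a}\sigma_{v,j}^2}{\pi_j}+\Var\{(b_1-b_0)W+(\gamma_1-\gamma_0)p_a\}+\dot\zeta\I^{-1}\dot\zeta^\top,
\]
with equality if $r_0=r_1=0$. Indeed, the difference is $\sum_jd_{j,a}\Var(r_j)/\pi_j-\Var(r_1-r_0)$, which is nonnegative by $d_{j,a}\ge1$ and the Cauchy--Schwarz inequality.

\subsection{Binary outcome}

In the probit outcome model of Cui et al., $\Gamma_a$ has the sign of the latent mediator coefficient, so Theorem~\ref{thm:design} applies. They calibrate $\rho_j(w,m)=P(Y=1\mid A=j,M=m,W=w)$ from the event probability, outcome--index correlation and target NIE in arm $j$. These inputs determine
\[
\Omega^W=E\left[(p_1-p_0)^2\sum_{m=0}^1\frac{\rho_a(W,m)\{1-\rho_a(W,m)\}}{g_a(m\mid\X)}\right],
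\]
which is again an integral over $W$ alone. They also determine \eqref{eq:nde} when the covariates are Gaussian and the outcome depends on them only through $W$.

\subsection{Comparison with the oracle calculation}

\begin{corollary}\label{cor}
Let $k=1$ and $P\in\PK$.
\begin{enumerate}
\item[(i)] For every $N$, a level-$\alpha$ test of the NIE has power at most $\alpha+|\Delta|\sqrt{N\pi_0\pi_1}/2$.
\item[(ii)] In the limit considered in Theorem~\ref{thm:design}, $N^*/\Nor$ has exact order $1+G^2/\Delta^2$. If $\Delta/G\to0$, the largest attainable power at $\Nor$ tends to $\alpha$. If $G/\Delta\to0$, then $N^*/\Nor=\Omega/(\pi_aV_\delta)+o(1)\le1+o(1)$.
\item[(iii)] Consider the one-sided RMPW Wald test that uses fitted probit weights and estimates $V_\delta$ in \eqref{eq:oracle} by substitution. At any fixed law with $\Delta=0$ and $G\ne0$, the NIE is zero and the rejection probability tends to $1/2$.
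\end{enumerate}
\end{corollary}

The variance in \eqref{eq:oracle} is correct for known weights. Knowing the weights, however, includes knowing whether treatment changes the mediator, and a trial must establish this from its data.

\section{Numerical illustration}
\label{sec:num}

Table~\ref{tab} evaluates the formulas for a continuous outcome with no covariates, $a=1$, $\pi_1=0.5$, $q_0=0.35$, $\gamma_1=0.6$, $\sigma_{v,1}=1$, $\alpha=0.05$ and $\beta=0.2$. In this setting,
\[
d-1=\frac{(q_1-q_0)^2}{q_1(1-q_1)},\qquad \pi_1V_\delta=(d-1)\{1+\gamma_1^2(1-q_0-q_1)^2\}.
\]

\begin{table}[ht]
\centering
\caption{Values of the sample size formulas for the NIE. The lower bound is the larger of the two in Theorem~\ref{thm:design}(iii), rounded down.}
\label{tab}
\begin{tabular}{ccccc}
\toprule
$q_1$ & $\delta$ & Oracle $\Nor$ & Lower bound on $n^\circ$ & Joint test $\lceil n_\alpha\rceil$\\
\midrule
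0.55 & 0.12 & 140 & 183 & 198\\
0.45 & 0.06 & 141 & 612 & 613\\
0.40 & 0.03 & 147 & 2374 & 2375\\
\bottomrule
\end{tabular}
\end{table}

The oracle sample size barely changes as the treatment effect on the mediator shrinks. In the last row $\Delta\approx0.132$, so Corollary~\ref{cor}(i) shows, without asymptotics, that no level-0.05 test has power above 0.46 with 147 participants. The alternatives simulated by Cui et al.\ all have $q_1-q_0=0.2$ and therefore do not explore this regime.

\section{Conclusion}
\label{sec:conc}

With unknown probit coefficients and no outcome model, the minimal sample size is given by a Gaussian power envelope for the NIE and by the efficient variance for the NDE. The test that attains the NIE envelope is tailored to the design alternative. In the setting of Section~\ref{sec:design}, the joint test needs only the directions of the two links and loses little, so \eqref{eq:joint} is the natural planning equation. The optimality results are first-order statements for small effects and a fixed number of covariates, and we have not assessed their small-sample accuracy by simulation. Mediator models of growing dimension and multivalued mediators remain to be treated.

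\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bei, X. and Navjeevan, M. (2026). Inference under first-order degeneracy. arXiv:2602.07377.
\item Bein, E., Deutsch, J., Hong, G., Porter, K. E., Qin, X. and Yang, C. (2018). Two-step estimation in ratio-of-mediator-probability weighted causal mediation analysis. \emph{Stat. Med.} 37, 1304--1324.
\item Berger, R. L. (1989). Uniformly more powerful tests for hypotheses concerning linear inequalities and normal means. \emph{J. Amer. Statist. Assoc.} 84, 192--199.
\item Cui, B., Yang, Y. and Yang, F. (2026). Power and sample size calculations for causal mediation analysis with a binary mediator in randomized trials. arXiv:2608.30412.
\item Ding, P. (2023). \emph{A First Course in Causal Inference}. arXiv:2305.18793.
\item Elliott, G., M\"uller, U. K. and Watson, M. W. (2015). Nearly optimal tests when a nuisance parameter is present under the null hypothesis. \emph{Econometrica} 83, 771--811.
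\item Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39, 42--47.
\item Hong, G., Deutsch, J. and Hill, H. D. (2015). Ratio-of-mediator-probability weighting for causal mediation analysis in the presence of treatment-by-mediator interaction. \emph{J. Educ. Behav. Stat.} 40, 307--340.
\item Imai, K., Keele, L. and Yamamoto, T. (2010). Identification, inference and sensitivity analysis for causal mediation effects. \emph{Statist. Sci.} 25, 51--71.
\item Krafft, O. and Witting, H. (1967). Optimale Tests und ung\"unstigste Verteilungen. \emph{Z. Wahrsch. Verw. Gebiete} 7, 289--302.
\item Miles, C. H. and Chambaz, A. (2021). Optimal tests of the composite null hypothesis arising in mediation analysis. arXiv:2107.07575.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.
\item Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Ann. Math. Statist.} 33, 659--680.
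\item Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.} 48, 1514--1538.
\item Tchetgen Tchetgen, E. J. and Shpitser, I. (2012). Semiparametric theory for causal mediation analysis: efficiency bounds, multiple robustness and sensitivity analysis. \emph{Ann. Statist.} 40, 1816--1845.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item van Garderen, K. J. and van Giersbergen, N. (2021). A nearly similar powerful test for mediation. arXiv:2012.11342.
\item Vittinghoff, E. and Neilands, T. B. (2015). Sample size for joint testing of indirect effects. \emph{Prev. Sci.} 16, 1128--1135.
\end{list}}

\clearpage
\section*{Supplementary Material}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
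\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Proofs of the main-text results}

The results are proved in the order in which they were stated. Positive constants $c_0,C_0$ depend only on $K,p,\pi_1,\alpha,\beta$ and may change between occurrences. The law $P$ may vary with $N$. Tests are denoted by $\chi$, and $\|\cdot\|_q$ is the $L_q(P)$ norm.

Besides standard likelihood theory and Le Cam's third lemma (van der Vaart, 1998, Chapters 5--6), we use three published results.
\begin{itemize}
\item \emph{Fan (1953).} Suppose that a real function $L(\chi,\Lambda)$ is concave in $\chi$ on a convex set, and convex and lower semicontinuous in $\Lambda$ on a compact convex set. Then $\min_\Lambda\sup_\chi L=\sup_\chi\min_\Lambda L$.
\item \emph{Pr\'ekopa (1973).} A convolution of log-concave functions on Euclidean space is log-concave.
\item \emph{Ranga Rao (1962).} Weak convergence to an absolutely continuous law on Euclidean space is uniform over convex Borel sets.
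\end{itemize}

\subsection{Proof of Proposition~\ref{prop:est}}
\label{sec:S-est}

\textit{Envelopes.} Put $r=\phi/\Phi$ and $y_-=\max(-y,0)$. Recall that $r'(y)=-r(y)\{y+r(y)\}\in(-1,0)$. Hence $0<r(y)\le1+y_-$, every derivative of $r$ is bounded by a polynomial in $|y|$, and
\[
\Phi(y+b)/\Phi(y)\le\exp\{C_0(1+y_-)\}\qquad\text{for }|b|\le K(K+1).
\]
For $\|\vartheta'-\vartheta\|\le\varepsilon_0\le1$, set $y=(2M-1)\Z^\top\vartheta'$ and $b(t)=(2M-1)(t-A)\V^\top\Delta'$. At $\vartheta'$, the weights $H$ for $G$ and $\zeta$ are respectively
\[
\frac{\mathbb I(A=a)}{\pi_a}(2M-1)\V\int_0^1r\{y+b(t)\}\frac{\Phi\{y+b(t)\}}{\Phi(y)}\,dt,\qquad
\frac{2A-1}{\pi_A}\frac{\Phi\{y+b(a)\}}{\Phi(y)} .
\]
Represent $M$ as $\mathbb I(\Z^\top\vartheta+\epsilon_M>0)$, with $\epsilon_M$ standard normal and independent of $\Z$. Then $y_-\le|\epsilon_M|+\varepsilon_0\|\Z\|$. Throughout this neighborhood, $H$, $c_{jm}$, $\Sc$ and their first two derivatives in $\vartheta'$ are therefore bounded by
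\[
F=C_0(1+\|\X\|)^{C_0}\exp\{C_0(|\epsilon_M|+\varepsilon_0\|\X\|)\}.
\]
Fix $\varepsilon_0$ small enough that $\|F\|_{12}$ is bounded on $\PK$. Since $EY^6\le2K$, H\"older's inequality shows that $U$ and its first two derivatives have a local envelope with $L_4$ norm at most $C_0\log N$. It also shows that the three terms in \eqref{eq:eif} have bounded fourth moments.

\textit{Nondegeneracy.} For any vectors $x$ and $v$,
\[
E(x^\top\X+Av^\top\V)^2\ge K^{-1}\{\pi_0\|x\|^2+\pi_1\|x+(v,0)\|^2\},
\]
so $E(\Z\Z^\top)\succeq c_0I$. By uniform integrability, restricting to $\|\X\|\le L_0$ for a large constant $L_0$ retains at least half of this lower bound and half of the lower bound in Assumption~\ref{ass}(ii). On this set, $\lambda(\Z^\top\vartheta)$, $\omega$ and $g_j$ are bounded below. Thus $\I\succeq c_0I$, and $\Var(\psi^Y)\succeq c_0I$ for both $G$ and $\zeta$.

The difference $\tilde\psi_\Psi-\psi^Y$ is a function of $(\X,A,M)$ and is uncorrelated with $\psi^Y$. Consequently,
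\[
\|x^\top\psi_\Delta+v^\top\tilde\psi_G\|_2\ge\max\{c_0\|v\|,\ c_0\|x\|-C_0\|v\|\log N\}.
\]
The diagonal entries of $\tilde\Sigma$ are therefore bounded below, and its eigenvalues are at least $c_0/\log^2N$. The same argument without the logarithm applies to $\Sigma$.

\textit{Expansion.} The probit log-likelihood is concave, its expected Hessian is $-\I\preceq-c_0I$, and its third derivatives are locally dominated by $F$. The usual Taylor argument gives
\[
\hat\vartheta-\vartheta=N^{-1}\sum_i\I^{-1}\Sc_i+O_p(N^{-1}).
\]
For every $\tilde\mu$ we have $EU=\Psi$, because $E[H\{Y-\tilde\mu_A(M,\X)\}]=E\sum_{j,m}c_{jm}(\mu_j-\tilde\mu_j)(m,\X)$. The sample mean of $\partial_\vartheta U$ is $D+O_p(N^{-1/2}\log N)$. Expanding $U$ around $\vartheta$ now yields
\[
\sqrt N(\hat\Psi-\Psi)=N^{-1/2}\sum_i\tilde\psi_\Psi(O_i)+O_p(N^{-1/2}\log N).
\]
After multiplication by $\tilde\Sigma^{-1/2}$, the remainder is $o_p(1)$ and the influence vector has fourth moment $O(\log^8N)=o(N)$. Lyapunov's theorem gives the normal limit.

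By the same envelopes, the estimated influence values differ from the true ones by $O_p(N^{-1/2}\log N)$ in empirical $L_2$ norm. With Chebyshev's inequality, this gives $\hat\Sigma-\tilde\Sigma=O_p(N^{-1/2}\log^2N)$.

Finally, $\tilde\psi_\Psi$ is affine in $\tilde\mu$. At $\tilde\mu=\mu$ we have $D=\dot\Psi$, and so $\tilde\psi_\Psi=\psi_\Psi$. H\"older's inequality gives
\[
\|\tilde\psi_\Psi-\psi_\Psi\|_2\le C_0\max_{j,m}\|(\tilde\mu_j-\mu_j)(m,\X)\|_4,
\]
which proves the assertion about consistent regressions. All steps apply to $\zeta$ as well. \qed

\subsection{Proof of Proposition~\ref{prop:env}}

\textit{Part (i).} For every level-$\alpha$ test $\chi$ and every $\Lambda$,
\begin{equation}
E_h\chi\le\alpha|\Lambda|+\int\chi(f_h-f_\Lambda)\le\alpha|\Lambda|+\int(f_h-f_\Lambda)_+ .
\label{eq:weak}
\end{equation}
For the converse, consider $L(\chi,\Lambda)=E_h\chi+\int(\alpha-E_u\chi)\,d\Lambda(u)$, over tests with bounded support and measures with $|\Lambda|\le1/\alpha$. This set of measures is vaguely compact. The function $L$ is affine in each argument. It is lower semicontinuous in $\Lambda$, because $|\Lambda|$ is lower semicontinuous and $u\mapsto E_u\chi$ is continuous and vanishes at infinity.

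The supremum of $L$ over $\chi$ is the last expression in \eqref{eq:weak}. If $\chi$ has size $\alpha_1$, its minimum over $\Lambda$ is $E_h\chi-(\alpha_1-\alpha)_+/\alpha$. This is at most the power of the level-$\alpha$ test $\chi\min(1,\alpha/\alpha_1)$, and hence at most $\Pi$. Fan's theorem proves \eqref{eq:dual}.

A most powerful test exists by weak compactness of the set of tests. For a minimizing $\Lambda$, it makes both inequalities in \eqref{eq:weak} equalities. The function $f_h-f_\Lambda$ is real analytic. It is not identically zero, because Gaussian convolution is injective and $\Lambda$ is not the unit mass at $h$. Its zero set therefore has Lebesgue measure zero, and every most powerful test equals $\mathbb I_{\mathcal C}$ almost everywhere. In particular, the constant test is not optimal, so $\Pi(h,\Sigma)>\alpha$.

The ratio $f_\Lambda/f_h$ is a mixture of exponentials of affine functions, so $\mathcal C$ is convex. By Pr\'ekopa's theorem, $u\mapsto P_u(\mathcal C)$ is log-concave. Thus $\{u:P_u(\mathcal C)>\alpha\}$ is a convex set that contains $h$ and avoids $\{Q=0\}$. By connectedness, $Q>0$ throughout this set.

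\textit{Part (iii).} Note that $\|\nabla Q(u)\|=\|u\|$ and $Q(u+x)=Q(u)+\nabla Q(u)^\top x+Q(x)$. Consider any statistic $T=u_N+\xi_N$ with $\xi_N\to\mathcal N(0,\Sigma')$ in distribution, and any $\hat\Sigma\to\Sigma'\succ0$ in probability. If $\|u_N\|\to\infty$, then
\begin{equation}
\nu(T,\hat\Sigma)=\{1+o_p(1)\}\{\nu(u_N,\Sigma')+\xi_N'\},\qquad \xi_N'\stackrel d\to\mathcal N(0,1).
\label{eq:far}
\end{equation}
Consider the test that rejects when
\begin{equation}
\|T\|>\|h_N\|^{1/2}\quad\text{and}\quad\nu(T,\hat\Sigma)>z .
\label{eq:wald}
\end{equation}
Along every sequence with $Q(u_N)\le0$, the upper limit of its rejection probability is at most $\alpha$. Indeed, on subsequences where $u_N$ is bounded, the first condition fails with probability tending to one. On subsequences where $\|u_N\|\to\infty$, \eqref{eq:far} applies. Its power at $h_N$ tends to $\Phi(\nu_0-z)$. Multiplying the test by a factor tending to one makes its level exact, so $\liminf\Pi(h_N,\Sigma_N)\ge\Phi(\nu_0-z)$.

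For the reverse inequality we may assume $\nu_0<\infty$. The vector $x_N=\Sigma_N\nabla Q(h_N)/s(h_N,\Sigma_N)$ satisfies $x_N^\top\Sigma_N^{-1}x_N=1$. Uniformly for bounded real $b$,
\begin{equation}
Q\{h_N-bx_N+o(1)\}/s(h_N,\Sigma_N)=\nu_0-b+o(1).
\label{eq:root}
\end{equation}
Hence $Q(h_N-b_Nx_N)=0$ for some $b_N\to\nu_0$. The Neyman--Pearson lemma for this null point bounds the power by $\Phi(|b_N|-z)$.

\textit{Part (ii).} Let $e$ be the total variation distance between $\mathcal N(0,\Sigma)$ and $\mathcal N(0,\Sigma')$. A level-$\alpha$ test for $\Sigma$, multiplied by $\alpha/(\alpha+e)$, has level $\alpha$ for $\Sigma'$. Therefore $|\Pi(h,\Sigma)-\Pi(h',\Sigma')|$ is at most $e/\alpha$ plus the total variation distance between the two alternatives. This proves continuity.

For $c>1$, let $\xi\sim\mathcal N(0,\Sigma)$ be independent of $T$, and put
\[
\chi(T)=P\{T/c+(1-c^{-2})^{1/2}\xi\in\mathcal C\mid T\}.
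\]
Since $\{Q=0\}$ is a cone, $\chi$ has level $\alpha$. Its power at $ch$ is $\Pi(h,\Sigma)$. It takes values strictly between zero and one, so by (i) it is not optimal at $ch$. This proves strict monotonicity. The two limits follow from $\Pi(0,\Sigma)=\alpha$ and from (iii). \qed

\subsection{A least favorable submodel}

Write $\psi=(\psi_\Delta,\psi_G)$ as $\psi^Y+\psi^X+\dot\eta\I^{-1}\Sc$. Here the $\Delta$ components of $\psi^Y$ and $\psi^X$ are zero, and $\dot\eta$ stacks $\partial_\vartheta\Delta$ and $\dot G$.

\begin{lemma}\label{lem:sub}
For any sequence $P\in\PK$ there are laws $P_t$ with the following properties, for $t$ in any fixed bounded subset of $\mathbb R^{2k}$ and all large $N$. Each $P_t$ belongs to $\mathcal P_{2K}$ and is equivalent to $P$, the map $t\mapsto\eta(P_t)$ is continuous, and along every bounded sequence of $t$,
\begin{align}
\sum_i\log\frac{dP_t}{dP}(O_i)&=N^{-1/2}\sum_it^\top\psi(O_i)-\tfrac12t^\top\Sigma t+o_P(1),\label{eq:lan}\\
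\sqrt N\,\eta(P_t)&=\sqrt N\,\eta(P)+\Sigma t+o(1).\label{eq:shift}
\end{align}
The same holds with $(\zeta,\psi_\zeta,V_\zeta^*)$ in place of $(\eta,\psi,\Sigma)$ and with scalar $t$.
\end{lemma}

\begin{proof}
Truncate each coordinate of $\psi^X$ and $\psi^Y$ at $\pm N^{1/8}$. Center the first marginally and the second conditionally on $(\X,A,M)$, obtaining $\bar\psi^X$ and $\bar\psi^Y$. Since fourth moments are bounded, these differ from the original functions by $o(1)$ in $L_2$. Put $\vartheta_t=\vartheta+N^{-1/2}\I^{-1}\dot\eta^\top t$ and
\[
\frac{dP_t}{dP}=(1+N^{-1/2}t^\top\bar\psi^X)\,\frac{g_A(M\mid\X;\vartheta_t)}{g_A(M\mid\X;\vartheta)}\,(1+N^{-1/2}t^\top\bar\psi^Y).
\]
The three factors change the covariate law, the probit coefficients and the conditional outcome law. The first and third are uniformly $1+O(N^{-3/8})$. They change expectations of nonnegative functions by a factor $1+o(1)$. The same is true of conditional variances, which are minima of such expectations. Hence $P_t\in\mathcal P_{2K}$.

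Expand the logarithm of each factor to second order. The law of large numbers and the orthogonality of the three scores give \eqref{eq:lan}.

For \eqref{eq:shift}, put $e_{jm}(\X)=E(Y\,t^\top\bar\psi^Y\mid A=j,M=m,\X)$. Then
\[
\Psi(P_t)=E\sum_{j,m}(1+N^{-1/2}t^\top\bar\psi^X)\,c_{jm}(\X;\vartheta_t)\{\mu_j(m,\X)+N^{-1/2}e_{jm}(\X)\},
\]
which is continuous in $t$. The first two derivatives of $c_{jm}$ are bounded by $C_0(1+\|\X\|)^2$. By Assumption~\ref{ass}, the terms of second and higher order are $O(N^{-3/4})$. Also,
\[
E\sum_{j,m}c_{jm}e_{jm}=E[H\{Y-\mu_A(M,\X)\}\,t^\top\bar\psi^Y].
\]
The three first-order terms therefore sum to $N^{-1/2}\{E(\psi_\Psi\psi^\top)t+o(1)\}$. For $\Delta$, the identity holds exactly by the definition of $\vartheta_t$. The construction for $\zeta$ is the same.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:S-main}

\textit{Reduction.} Take a sequence in $\PK$ with $\delta\downarrow0$. With $\eta_\pm=(\Delta\pm G)/2$, we have $\delta=\|\eta_+\|^2-\|\eta_-\|^2$. Shrinking $\eta_+$ to length $\|\eta_-\|$ gives a point of $\{Q=0\}$ within distance $\sqrt{2\delta}$ of $\eta$. The Neyman--Pearson lemma then gives $n^*\ge c_0/\delta\to\infty$.

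It suffices to consider subsequences on which $\Sigma\to\Sigma_0\succ0$ and one of the following holds.
\begin{enumerate}
\item[(A)] $\sqrt{n^*}\eta\to h_0$. Then $\Pi(h_0,\Sigma_0)=1-\beta>\alpha$, so $Q(h_0)>0$. Put $\Pi_c=\Pi(ch_0,\Sigma_0)$.
\item[(B)] $\|\sqrt{n^*}\eta\|\to\infty$. Proposition~\ref{prop:env}(iii) forces $\nu(\sqrt{n^*}\eta,\Sigma)\to z_*$. Put $\Pi_c=\Phi(cz_*-z)$.
\end{enumerate}
In both cases $\Pi_c<1-\beta$ for $c<1$ and $\Pi_c>1-\beta$ for $c>1$.

Fix $c>0$, and let $N=\lfloor c^2n^*\rfloor$ and $h_N=\sqrt N\eta$. We show that the largest power of a level-$\alpha$ test tends to $\Pi_c$, for either null hypothesis. The largest power is nondecreasing in the sample size, so this proves $N^*/n^*\to1$.

\textit{No test does better.} Let $\chi_N$ have level $\alpha$ for $\delta=0$. Along a further subsequence, $(\chi_N,N^{-1/2}\sum_i\psi(O_i))$ converges in distribution under $P$ to a pair $(\chi_\infty,\xi)$ with $\xi\sim\mathcal N(0,\Sigma_0)$. Put $\bar\chi(x)=E(\chi_\infty\mid\xi=x)$. By \eqref{eq:lan} and Le Cam's third lemma,
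\begin{equation}
E_{P_{t_N}}\chi_N\to E\bar\chi(\xi+\Sigma_0t)\qquad\text{whenever }t_N\to t .
\label{eq:third}
\end{equation}

In case (A), take $u\ne0$ with $Q(u)=0$. The function $Q$ changes sign at $u$ along the direction $\nabla Q(u)$. By \eqref{eq:shift} and the intermediate value theorem, there are $t_N\to\Sigma_0^{-1}(u-ch_0)$ with $\delta(P_{t_N})=0$. By \eqref{eq:third}, the Gaussian test $T\mapsto\bar\chi(T-ch_0)$ rejects with probability at most $\alpha$ at $u$. Continuity extends this to $u=0$. Thus $\lim E_P\chi_N=E\bar\chi(\xi)\le\Pi_c$.

In case (B), $\nu(h_N,\Sigma)\to cz_*$. Equations \eqref{eq:root} and \eqref{eq:shift} give $t_N=-b_N\Sigma^{-1}x_N$ with $\delta(P_{t_N})=0$ and $b_N\to cz_*$. Along a subsequence $t_N\to t$, where $t^\top\Sigma_0t=c^2z_*^2$. Equation \eqref{eq:third} and the Neyman--Pearson lemma give $E\bar\chi(\xi)\le\Phi(cz_*-z)=\Pi_c$.

\textit{The bound is attained.} As working regression, use the regression function of the design law $P$, truncated at $\pm\log N$. It is consistent under $P$ by the sixth-moment bound. Put $T=\sqrt N\hat\eta$, and fix $\varepsilon>0$ below half the smallest eigenvalue of $\Sigma_0$. Reject when $\|\hat\Sigma-\Sigma_0\|\le\varepsilon$ and, in addition,
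\begin{itemize}
\item in case (A), $T$ lies in the optimal region $\mathcal C$ for $(ch_0,\Sigma_0)$;
\item in case (B), \eqref{eq:wald} holds.
\end{itemize}
By Proposition~\ref{prop:est} and \eqref{eq:far}, the power under $P$ tends to $\Pi_c$.

Now take any sequence of laws in $\mathcal P_{2K}$ with $\delta\le0$. Proposition~\ref{prop:est} still applies, although the working regression may be wrong. On subsequences with $\|\tilde\Sigma-\Sigma_0\|>2\varepsilon$, the rejection probability tends to zero. Otherwise we may assume that $\tilde\Sigma\to\Sigma'\succ0$ with $\|\Sigma'-\Sigma_0\|\le2\varepsilon$. Then $T=u_N+\xi_N$, where $Q(u_N)\le0$ and $\xi_N\to\mathcal N(0,\Sigma')$ in distribution.

In case (B), the upper limit of the rejection probability is at most $\alpha$, as shown after \eqref{eq:wald}. In case (A), Ranga Rao's theorem applies to the convex sets $\mathcal C-u_N$, even if $u_N$ diverges. With Proposition~\ref{prop:env}(i), it bounds the upper limit by $\alpha+e(\varepsilon)$. Here $e(\varepsilon)$ is the largest total variation distance between $\mathcal N(0,\Sigma_0)$ and such an $\mathcal N(0,\Sigma')$.

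After multiplication by $\alpha/\{\alpha+e(\varepsilon)+\varepsilon\}$, the test therefore has level $\alpha$ for $\delta\le0$ for all large $N$. As $\varepsilon\downarrow0$, this factor tends to one. Hence the largest power tends to $\Pi_c$.

\textit{The remaining assertions.} Put $n_W=z_*^2s^2(\eta,\Sigma)/\delta^2$. If $\delta/\|\eta\|^2\to0$, then $\sqrt{n_W}\|\eta\|\ge c_0\|\eta\|^2/\delta\to\infty$. Proposition~\ref{prop:env}(iii) gives $\Pi(c\sqrt{n_W}\eta,\Sigma)\to\Phi(cz_*-z)$ for every $c>0$, so $n^*/n_W\to1$.

For the NDE, take $N=\lfloor c^2z_*^2V_\zeta^*/\zeta^2\rfloor$. Lemma~\ref{lem:sub} gives $t_N$ with $\zeta(P_{t_N})=0$ and $t_N^2V_\zeta^*\to c^2z_*^2$. As in case (B), no level-$\alpha$ test has limiting power above $\Phi(cz_*-z)$. By Proposition~\ref{prop:est}, the Wald test based on $\hat\zeta$ and the working regression above attains this power. Its size over $\zeta\le0$ is at most $\alpha+o(1)$, and multiplication by a factor tending to one makes the level exact. \qed

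\subsection{Proof of Proposition~\ref{prop:imp}}

Partition the covariate space into $L_0$ cells of equal probability. Attach independent standard normal variables to the cells, and let $\xi(\mathbf x)$ be the value on the cell containing $\mathbf x$. Given $\xi$ and $\varepsilon>0$, draw $(\X,A)$ as under $P$, and set
\[
M^\circ=\mathbb I\{W+A\Delta+\xi(\X)>0\},\qquad M=\mathbb I\{W+A\Delta+\xi(\X)+\varepsilon\epsilon_M>0\},
\]
where $\epsilon_M$ is an independent standard normal variable. Independently of $\epsilon_M$, draw $Y$ from the outcome law of $P$ at $(\X,A,M^\circ)$.

For fixed $\xi$, this is a probit law with $f_M=(W+\xi)/\varepsilon$ and shift $\Delta/\varepsilon$. Under it, $Y$ and $M$ are independent given $(\X,A)$, so the NIE is zero and the test rejects with probability at most $\alpha$.

Now average over $\xi$. When the $N$ covariate vectors fall in distinct cells, the observations $(\X_i,A_i,M_i^\circ,Y_i)$ have the same conditional law as under $P$. Two vectors share a cell with probability at most $N^2/L_0$. Each event $M_i\ne M_i^\circ$ has probability at most $2\phi(0)\varepsilon E|\epsilon_M|\le\varepsilon$. The power at $P$ is thus at most $\alpha+N^2/L_0+N\varepsilon$. Let $L_0\to\infty$ and $\varepsilon\to0$. \qed

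\subsection{Proof of Theorem~\ref{thm:design}}

If $\delta\le0$, then $\Delta\le0$ or $G\le0$. By Proposition~\ref{prop:est}, the corresponding statistic exceeds $z$ with probability at most $\alpha+o(1)$. This proves the assertion about the level.

\textit{Reduction to $J_M$ and $J_Y$.} Put $H_a=\omega(M-p_a)/\{p_a(1-p_a)\}$. The weight for $G$ is $H=\mathbb I(A=a)H_a/\pi_a$. Checking $M=0$ and $M=1$ gives
\begin{equation}
R_{a,1-a}=1+(1-2a)\Delta H_a .
\label{eq:RH}
\end{equation}
Hence $(d-1)/\Delta^2=E(H_a^2\mid A=a)$ and $\Omega/\Delta^2=E(H_a^2\sigma_a^2\mid A=a)$. By the bounds in Section~\ref{sec:S-est}, both lie in $[c_0,C_0]$. Therefore
\begin{equation}
J_M\asymp\Delta^2,\qquad J_Y\asymp G^2 .
\label{eq:order}
\end{equation}

Suppose that $\Delta\to0$. Then $\I-E\{\lambda(W)\Z\Z^\top\}\to0$. Since $A$ is independent of $\X$ and $\X$ contains a constant,
\[
\Sigma_{11}^{-1}=\min_bE\{\lambda(W)(A-b^\top\X)^2\}+o(1)=\pi_0\pi_1E\lambda(W)+o(1).
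\]
Also, $E(H_a^2\mid\X,A=a)=\omega^2/\{p_a(1-p_a)\}$ tends to $\lambda(W)$ locally uniformly in $W$, and it is uniformly integrable by the envelope bound. Thus $(d-1)/\Delta^2=E\lambda(W)+o(1)$, and $\Delta^2/\Sigma_{11}\sim J_M$.

Suppose instead that $G\to0$. Since $\Gamma_a\ge0$ and $\omega$ is bounded below on bounded sets, $\Gamma_a\to0$ in probability. Its sixth moment is bounded, so $\|\Gamma_a\|_4\to0$. Hence $\|\omega\Gamma_a-G\|_2\to0$ and $\dot G=E(\Gamma_a\partial_\vartheta\omega)\to0$. By \eqref{eq:eif}, $\Sigma_{12}\to0$ and $\Sigma_{22}=\Omega/(\pi_a\Delta^2)+o(1)$. Thus $G^2/\Sigma_{22}\sim J_Y$.

For any sequence $n\to\infty$, put
\[
x=\sqrt n\big(\Delta/\Sigma_{11}^{1/2},\,G/\Sigma_{22}^{1/2}\big),\qquad \tilde x=\big(\sqrt{nJ_M},\sqrt{nJ_Y}\big),
\]
and let $\varrho$ be the correlation in $\Sigma$. Pass to a subsequence on which $\Sigma$ converges and $x\to x^0\in[0,\infty]^2$. A coordinate of $x^0$ can be finite only if the corresponding parameter tends to zero. The preceding two paragraphs and \eqref{eq:order} therefore show that
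\begin{equation}
\tilde x\to x^0,\qquad\text{and}\qquad\varrho\to0\ \text{ unless }x_2^0=\infty .
\label{eq:same}
\end{equation}

\textit{Part (i).} Rescaling the two coordinates preserves $\{Q=0\}$. Thus $\Pi(\sqrt n\eta,\Sigma)$ is the envelope at $x$ for unit variances and correlation $\varrho$. If both coordinates of $x^0$ are finite, continuity and \eqref{eq:same} show that it has the same limit as $\Pi(\tilde x,I)$. Otherwise both envelopes tend to $\Phi\{\min(x_1^0,x_2^0)-z\}$ by Proposition~\ref{prop:env}(iii), since the Wald ratio is $x_1x_2/(x_1^2+2\varrho x_1x_2+x_2^2)^{1/2}$.

Take $n=c^2n^*$ along the subsequences of Section~\ref{sec:S-main}. Then $\Pi(\tilde x,I)\to\Pi_c$. Since $c>0$ is arbitrary, $n^\circ/n^*\to1$, and Theorem~\ref{thm:main} gives (i).

\textit{Part (ii).} By \eqref{eq:order}, $n_\alpha\ge z_*^2/\min(J_M,J_Y)\to\infty$. Take $n=\lceil n_\alpha\rceil$. Proposition~\ref{prop:est} and \eqref{eq:same} show that the power tends to $\Phi(x_1^0-z)\Phi(x_2^0-z)$. This equals $1-\beta$ by \eqref{eq:joint}.

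\textit{Part (iii).} In the Gaussian problem, the test $\min(T_1,T_2)>z$ has level $\alpha$, so $n^\circ\le n_\alpha$. The Neyman--Pearson lemma for the null points $(h_1,0)$ and $(0,h_2)$ gives $\Pi(h,I)\le\Phi\{\min(h_1,h_2)-z\}$, and hence the first lower bound.

Assume now the stated conditions on $\alpha$ and $\beta$. Then $\alpha'\le\beta\sqrt{1-\beta}<1/2$, so $z'=z_{1-\alpha'}>0$. Let $h=(\sqrt{n_{\alpha'}J_M},\sqrt{n_{\alpha'}J_Y})$, with coordinates ordered so that $h_1\le h_2$. Define
\[
t_j=h_j-z',\qquad B_j=\Phi(t_j),\qquad \ell_j=\phi(t_j)/\phi(z'),\qquad e_j=\alpha'\ell_j .
\]
Since $B_1B_2=1-\beta\ge1/2$, we have $0\le t_1\le t_2$ and $e_2\le e_1$. Also, $\alpha\ell_j=B_1B_2e_j$.

In \eqref{eq:dual}, place mass $\ell_1$ at $(0,h_2)$ and mass $\ell_2$ at $(h_1,0)$. Then $f_\Lambda/f_h=y_1+y_2$, where $y_j=\exp\{-h_j(T_j-z')\}$, and direct integration gives $E_h(1-y_j)_+=B_j-e_j$. Using $(1-y_1-y_2)_+\le(1-y_1)_+(1-y_2)_+$ and independence,
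\begin{align*}
\Pi(h,I)&\le B_1B_2(e_1+e_2)+(B_1-e_1)(B_2-e_2)\\
&=1-\beta+e_1e_2-e_1B_2(1-B_1)-e_2B_1(1-B_2)\\
&\le1-\beta+e_2(e_1-b),
\end{align*}
where $b=B_2(1-B_1)+B_1(1-B_2)$.

It remains to show that $e_1\le b$. If $t_1\le z'$, the Mills ratio $(1-\Phi)/\phi$ is decreasing, so $e_1\le1-B_1$. Moreover, $b-(1-B_1)=(1-B_2)(2B_1-1)\ge0$. If $t_1>z'$, then $e_1\le\alpha'\le\beta\sqrt{1-\beta}$, whereas
\[
b=B_1+B_2-2(1-\beta)\ge2\sqrt{1-\beta}\,\big(1-\sqrt{1-\beta}\big)\ge\beta\sqrt{1-\beta}.
\]
Thus $\Pi(h,I)\le1-\beta$, which gives $n_{\alpha'}\le n^\circ$.

Finally, $B_j\ge1-\beta$ implies $h_j\ge z'+z_{1-\beta}$. Multiplying $h$ by $c=z_*/(z'+z_{1-\beta})$ therefore raises each coordinate by at least $z-z'$. Hence $n_\alpha\le c^2n_{\alpha'}\le c^2n^\circ$. \qed

\subsection{Proof of Corollary~\ref{cor}}

\textit{Part (i).} Replace the index $W+A\Delta$ by $W+\pi_1\Delta$, keeping the covariate law and the conditional outcome law. The resulting law lies in $\mathcal P_{2K}$ and has zero NIE. The probit score has mean zero and $(\log\Phi)''\ge-1$. The Kullback--Leibler divergence of $P$ from this law is therefore at most $E\{(A-\pi_1)^2\}\Delta^2/2=\pi_0\pi_1\Delta^2/2$. Pinsker's inequality for the two product laws gives the bound.

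\textit{Part (ii).} By \eqref{eq:factor} and \eqref{eq:RH},
\begin{equation}
R_{a,1-a}\{Y-\theta(a,1-a)\}-\{Y-\theta(a,a)\}=(1-2a)\Delta\big[H_a\{Y-\theta(a,1-a)\}-G\big].
\label{eq:orid}
\end{equation}
Hence $\pi_aV_\delta=\Delta^2\Var[H_a\{Y-\theta(a,1-a)\}\mid A=a]$, which lies between $\Omega$ and $C_0\Delta^2$. Since $G$ is bounded, $\Nor\asymp G^{-2}$. Theorem~\ref{thm:design} and \eqref{eq:order} give $N^*\asymp\Delta^{-2}+G^{-2}$, proving the first assertion.

If $\Delta/G\to0$, then $\Nor\Delta^2\to0$ and (i) applies. If $G/\Delta\to0$, then $J_Y/J_M\to0$, and \eqref{eq:joint} gives $n_\alpha\sim z_*^2/J_Y$. Theorem~\ref{thm:design} then yields $N^*\sim z_*^2\Omega/(\pi_a\delta^2)$.

\textit{Part (iii).} Let sums and $\bar Y$ refer to arm $a$. The normalized RMPW estimator is
\[
\hat\delta=(1-2a)\left(\frac{\sum\hat R_{a,1-a}Y}{\sum\hat R_{a,1-a}}-\bar Y\right)=\hat\Delta\hat G_0,\qquad
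\hat G_0=\frac{\sum\hat H_a(Y-\bar Y)}{\sum\hat R_{a,1-a}}\stackrel p\to G,
\]
by \eqref{eq:RH}, the envelope bound and the law of large numbers. The sample version of \eqref{eq:orid} shows that the substitution estimate of $V_\delta$ is $\hat\Delta^2O_p(1)$. The Wald statistic therefore diverges in absolute value and, with probability tending to one, has the sign of $\hat\Delta G$. At $\Delta=0$, $\sqrt N\hat\Delta$ has a centered nondegenerate normal limit, so this sign is positive with probability tending to $1/2$. \qed

\end{document}
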